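\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cW}{{\cal W}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}_2}
\newcommand{\GO}{G\hat\Omega^H_{\alpha}(\R^d)}

\begin{document}
\title{An elementary proof of the large deviation principle for the spatially lifted stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution of the periodic stochastic heat equation can be lifted in the space variable to a continuous process in a geometric rough path space. Inahama proved a large deviation principle of Schilder type for this process. We give a short proof, which includes the construction of the lift. The lift map turns out to be continuous on explicit closed sets whose complements have Gaussian-small probability, so the theorem follows from the classical Schilder theorem by contraction.
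\end{abstract}

\section{Introduction and main result}

T. Lyons' rough path theory solves a stochastic differential equation in two steps. The driving process is lifted by adjoining its iterated integrals, and a continuous map is applied to the lift. One theorem of Schilder type for the lift therefore gives Freidlin--Wentzell estimates for the equations it drives. Ledoux, Qian and Zhang \cite{lqz} proved such a theorem for Brownian motion, and other Gaussian processes were treated in \cite{ms,fv}. The obstacle is always that the lift map is measurable but not continuous.

Hairer carried these two steps over to stochastic PDEs of Burgers type \cite{hai,hw}. There the solution of the linear heat equation is lifted in the space variable, at every time. The corresponding large deviation principle is due to Inahama \cite{ina}, and our purpose is to give a simpler proof of it.

The setting is that of \cite{ina}. Fix $T>0$ and $d\ge1$, and identify $S^1=\R/\Z$ with $[0,1]$. Let $\xi$ be a space-time white noise on $[0,T]\times S^1$ with $d$ independent components, and let $\psi$ solve
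\begin{equation}\label{spde}
\partial_t\psi=\triangle_x\psi+\xi,\qquad \psi(0,\cdot)=0 .
\end{equation}
We write $\cH$ for the Cameron--Martin space of $\psi$. For $1/3<\alpha<1/2$, let $\GO$ be the space of $\alpha$-H\"older geometric rough paths with arbitrary starting point, and put
\[
\cP=\cP_\infty\GO=C([0,T],\GO).
\]
The natural spatial lift $\Psi$ of $\psi$ is a $\cP$-valued random variable. Let $\nu_\ve$ be the law of its dilation $\ve\Psi$, and let $\cL(h)$ be the spatial lift of $h\in\cH$ by Riemann--Stieltjes integration.

\medskip\noindent
{\bf Main result} (Inahama \cite{ina}){\bf :}
{\it Let $1/3<\alpha<1/2$. As $\ve\searrow0$, the measures $\nu_\ve$ obey a large deviation principle on $\cP$ with speed $\ve^{-2}$. The rate function is good. It equals $\|h\|_\cH^2/2$ at $\cL(h)$ for $h\in\cH$, and is infinite elsewhere.}
\medskip

The proof in \cite{ina} starts from off-diagonal covariance estimates of Coutin--Qian type that are joint in time and space. These give convergence of the dyadic approximations in Besov spaces of two variables. The method of Friz and Victoir \cite{fv} then yields large deviations in a weak topology, and exponential tightness upgrades the topology. A second proof can be assembled from general theory. One constructs $\Psi$ from bounds on the two-dimensional variation of covariances \cite{hai,hw,fggr}, applies a large deviation theorem for Banach-valued Wiener chaos \cite{hw2,cf}, and identifies the resulting rate function.

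We need none of these tools. Instead we write down closed sets $K_M$ of continuous functions, described by a H\"older bound and countably many quadratic inequalities, and prove two facts:
\begin{itemize}
\item the lifts of the dyadic approximations converge uniformly on $K_M$, in the metric of $\cP$;
\item $\PP(\psi\notin K_M)\le ce^{-\eta M^2}$.
\end{itemize}
The first fact is deterministic and the second is a union bound. Together they construct $\Psi$ and transfer Schilder's theorem from $\psi$ to $\Psi$. Two observations keep the estimates short. By Bessel's inequality, the covariance of $\partial_x\psi(t,\cdot)$ is dominated by that of white noise, so individual correlations never have to be computed. Also, the union bound can afford a very fine grid of times, so the areas are estimated probabilistically at one time only. The results we quote are the theorems of Kolmogorov, Fernique and Schilder. In particular, the existence of $\Psi$ is not assumed.

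Several ingredients are borrowed. Dyadic approximation and the area identity (\ref{area}) are classical \cite{lq}, and are used in \cite{ina}. A pathwise treatment of dyadic area sums appears in \cite{gip}. Continuity of the Brownian lift outside small sets is familiar from quasi-sure analysis; see \cite{ina2}. The contraction principle in Lemma \ref{contr} is known: see Abuzaid and Peltola \cite[Lemma C.1]{ap}, and \cite{gar} for a related extension. The duality argument in Lemma \ref{cm} is the one used in \cite[Section 1]{fggr}.

Section \ref{s2} defines the path space and the lift map. Section \ref{s3} contains the Gaussian estimates. The two facts above are proved in Section \ref{s4}, and the main result (Theorem \ref{main}) in Section \ref{s5}. We fix exponents
\[
1/3<\alpha<\gamma<1/2 .
\]
The letters $c$ and $\eta$ stand for positive constants depending only on $T,d,\alpha,\gamma$. Vectors and tensors carry the Euclidean norm.

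\section{Path space over geometric rough path space}\label{s2}

An $\alpha$-H\"older rough path is a triple $(v,A^1,A^2)$. Here $v\in\R^d$, and $A^i$ is a continuous $(\R^d)^{\otimes i}$-valued function on $\{0\le x\le y\le1\}$ with
\[
\|A^i\|_{i\alpha}:=\sup_{x<y}\frac{|A^i_{x,y}|}{(y-x)^{i\alpha}}<\infty\qquad(i=1,2).
\]
Chen's identity is required to hold for $x\le z\le y$:
\[
A^1_{x,y}=A^1_{x,z}+A^1_{z,y},\qquad
A^2_{x,y}=A^2_{x,z}+A^2_{z,y}+A^1_{x,z}\otimes A^1_{z,y}.
\]
Rough paths form a complete space for the metric $|v-u|+\|A^1-B^1\|_\alpha+\|A^2-B^2\|_{2\alpha}$. The dilation is $\ve(v,A^1,A^2)=(\ve v,\ve A^1,\ve^2A^2)$.

The natural lift of an absolutely continuous path $a:[0,1]\to\R^d$ is $\cL(a)=(a_0,A^1,A^2)$, where
\begin{equation}\label{lift}
A^1_{x,y}=a_y-a_x,\qquad A^2_{x,y}=\int_x^y(a_z-a_x)\otimes a'_z\,dz .
\end{equation}
This integral agrees with the Riemann--Stieltjes (Young) integral. If $a$ has Lipschitz constant $L$, then
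\begin{equation}\label{lip}
|A^1_{x,y}|\le L(y-x),\qquad |A^2_{x,y}|\le \tfrac12L^2(y-x)^2 .
\end{equation}
The space $\GO$ is the closure of the lifts of Lipschitz paths. Since $A^1$ is linear and $A^2$ is quadratic in $a$, the same estimates show that $\cL$ is continuous from the Lipschitz norm to $\GO$. The space $\cP$ is complete for the metric
\[
{\rm dist}\bigl((v,A^1,A^2),(u,B^1,B^2)\bigr)
=\sup_t|v_t-u_t|+\sum_{i=1,2}\sup_t\|A^i_t-B^i_t\|_{i\alpha}.
\]

Let $\cW=C([0,T]\times[0,1],\R^d)$, with the supremum norm. For $k\ge0$ put $D_k=[0,1]\cap2^{-k}\Z$. For $w\in\cW$, let $w(k)(t,\cdot)$ be the piecewise linear interpolation of $w(t,\cdot)$ at the points of $D_k$, and set
\[
F_k(w)_t=\cL\bigl(w(k)(t,\cdot)\bigr).
\]
Interpolation is a bounded linear map from continuous paths to Lipschitz paths. Hence each $F_k:\cW\to\cP$ is continuous. Define
\[
F(w)=\lim_{k\to\infty}F_k(w)
\]
if this limit exists in $\cP$, and $F(w)=F_0(0)$ otherwise. Then $F$ is a Borel map, and $F(\ve w)=\ve F(w)$ for every $\ve>0$.

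\section{Covariance}\label{s3}

Let $e_0=1$, and for $n\ge1$ let $e_n(x)=\sqrt2\cos2\pi nx$ and $e_{-n}(x)=\sqrt2\sin2\pi nx$. Put $\lambda_n=4\pi^2n^2$. The components of $\psi$ are independent, and each has the expansion
\[
\psi^i(t,x)=\sum_{n\in\Z}\hat\psi_n(t)e_n(x),\qquad
\hat\psi_n(t)=\int_0^te^{-\lambda_n(t-r)}\,db_n(r).
\]
The $b_n$ are independent Brownian motions, and the series converges in $L^2(\PP)$ for every $(t,x)$.

\begin{lem}\label{cov}
Let $1\le i\le d$ and $s,t\in[0,T]$.

\noindent{\rm (i)} For $0\le x_0<\dots<x_p\le1$ and $c_1,\dots,c_p\in\R$,
\[
\E\Bigl[\Bigl(\sum_{m=1}^pc_m\bigl\{\psi^i(t,x_m)-\psi^i(t,x_{m-1})\bigr\}\Bigr)^2\Bigr]
\le\frac12\sum_{m=1}^pc_m^2(x_m-x_{m-1}).
\]
{\rm (ii)} For $x\in[0,1]$, we have $\E[|\psi^i(t,x)-\psi^i(s,x)|^2]\le c|t-s|^{1/2}$.
\end{lem}

\begin{proof}
(i) Put $f=\sum_mc_m{\bf 1}_{(x_{m-1},x_m]}$. The random variable in question is $\sum_{n\ne0}\hat\psi_n(t)\langle f,e_n'\rangle_{L^2}$. For $n\ne0$ we have $\E[\hat\psi_n(t)^2]\le1/(2\lambda_n)$, and the functions $e_n'/\sqrt{\lambda_n}$ are orthonormal. By Bessel's inequality the variance is at most $\|f\|_{L^2}^2/2$.

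(ii) Let $\tau=t-s\ge0$, $n\ne0$ and $q=e^{-\lambda_n\tau}$. Split the integral defining $\hat\psi_n(t)$ at time $s$. This gives
\[
\E[|\hat\psi_n(t)-\hat\psi_n(s)|^2]\le\frac{(1-q)^2}{2\lambda_n}+\frac{1-q^2}{2\lambda_n}
=\frac{1-q}{\lambda_n}\le\tau\wedge\lambda_n^{-1}.
\]
Summing over the modes, we obtain the bound $\tau+2\sum_{n\ge1}(\tau\wedge\lambda_n^{-1})\le c\sqrt\tau$.
\end{proof}

For $w\in\cW$ define
\[
N(w)=\sup_{(s,x)\ne(t,y)}\frac{|w(t,y)-w(s,x)|}{|t-s|^{\gamma/2}+|y-x|^\gamma}\in[0,\infty].
\]
This is a lower semicontinuous seminorm. Lemma \ref{cov} gives
\[
\E[|\psi(t,y)-\psi(s,x)|^2]\le c(|t-s|^{1/2}+|y-x|).
\]
By Kolmogorov's criterion \cite[Theorem 1.4.1]{ku}, a centered Gaussian field with this bound has a continuous modification for which $N<\infty$ a.s. We use this modification, so the law of $\psi$ is a centered Gaussian measure on $\cW$. Fernique's theorem \cite[Theorem 2.8.5]{bo} states that a measurable seminorm $N$ which is a.s.\ finite under such a measure satisfies $\E[e^{\eta N^2}]<\infty$ for some $\eta>0$. Thus
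\begin{equation}\label{fern}
\PP(N(\psi)>M)\le ce^{-\eta M^2}\qquad(M>0).
\end{equation}

For the second level we need only the following finite-dimensional bound.

\begin{lem}\label{bil}
Let $X,Y$ be independent centered Gaussian vectors in $\R^n$ whose covariance matrices are at most $\sigma^2{\rm Id}$, where $\sigma>0$. Then
\[
\PP\bigl(|X\cdot Y|>r\sigma^2\sqrt{2n}\bigr)\le3e^{-r}\qquad(r>0).
\]
\end{lem}

\begin{proof}
We may take $\sigma=1$. Let $\theta=(2n)^{-1/2}$. Integrate first in $X$, and then diagonalize the covariance of $Y$. This gives
\[
\E[e^{\pm\theta X\cdot Y}]\le\E[e^{\theta^2|Y|^2/2}]\le\Bigl(1-\frac1{2n}\Bigr)^{-n/2}\le\sqrt2 .
\]
Now apply Markov's inequality for both signs.
\end{proof}

\section{Dyadic polygonal approximation}\label{s4}

In this section $\delta$ stands for $2^{-k}$ and $\ell$ for $y-x$. Let $w\in\cW$ and $t\in[0,T]$. For $1\le m\le2^k$, let $u_m$ and $v_m$ be the increments of $w(t,\cdot)$ over the left and right halves of the cell $[(m-1)\delta,m\delta]$. For $x\le y$ in $D_k$, put
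\[
S_k(w;t,x,y)=\frac12\sum_{x<m\delta\le y}(u_m\otimes v_m-v_m\otimes u_m).
\]
With $A=F_k(w)_t$ and $B=F_{k+1}(w)_t$, we have
\begin{equation}\label{area}
B^1_{x,y}=A^1_{x,y},\qquad B^2_{x,y}-A^2_{x,y}=S_k(w;t,x,y)\qquad(x\le y\text{ in }D_k).
\end{equation}
The first equality is clear. By Chen's identity it makes $B^2-A^2$ additive over cells. On a single cell,
\[
A^2=\tfrac12(u_m+v_m)^{\otimes2},\qquad
B^2=\tfrac12u_m^{\otimes2}+u_m\otimes v_m+\tfrac12v_m^{\otimes2},
\]
and the second equality follows.

Let $T_k=[0,T]\cap2^{-6k}\Z$. For $M>0$, define $K_M$ to be the set of $w\in\cW$ such that $N(w)\le M$ and
\begin{equation}\label{KM}
|S_k(w;t,x,y)|\le M^2(\delta\ell)^\gamma
\quad\text{for all }k\ge0,\ t\in T_k,\text{ and }x<y\text{ in }D_k .
\end{equation}
The set $K_M$ is closed. By homogeneity, $\ve w\in K_M$ if and only if $w\in K_{M/\ve}$.

\begin{lem}\label{det}
For $w\in K_M$ and $k\ge0$,
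\[
{\rm dist}\bigl(F_{k+1}(w),F_k(w)\bigr)\le(8M+29M^2)\,2^{-(\gamma-\alpha)k}.
\]
Consequently $F_k\to F$ uniformly on $K_M$, and the restriction of $F$ to $K_M$ is continuous.
\end{lem}

\begin{proof}
Fix $t\in[0,T]$. We first extend (\ref{KM}) to this time. Choose $s\in T_k$ with $|t-s|\le\delta^6$. At both times, $u_m$ and $v_m$ have norm at most $M\delta^\gamma$. Between the two times they change by at most $2M\delta^{3\gamma}\le2M\delta$. The sum $S_k$ has $\ell/\delta$ terms, so it changes by at most $4M^2\delta^\gamma\ell$. Since $\ell\le1$,
\begin{equation}\label{allt}
|S_k(w;t,x,y)|\le5M^2(\delta\ell)^\gamma\qquad(x\le y\text{ in }D_k).
\end{equation}

Let $A=F_k(w)_t$ and $B=F_{k+1}(w)_t$. We claim that, for all $0\le x<y\le1$,
\begin{equation}\label{claim}
|B^1_{x,y}-A^1_{x,y}|\le8M(\delta\wedge\ell)^\gamma,\qquad
|B^2_{x,y}-A^2_{x,y}|\le29M^2(\delta\wedge\ell)^\gamma\ell^\gamma .
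\end{equation}
Let $Z$ denote either $A$ or $B$. The underlying polygon has Lipschitz constant at most $2M\delta^{\gamma-1}$, so (\ref{lip}) gives
\begin{equation}\label{short}
|Z^1_{x,y}|\le2M\ell^\gamma,\qquad|Z^2_{x,y}|\le2M^2\ell^{2\gamma}\qquad\text{if }\ell\le\delta .
\end{equation}
This proves (\ref{claim}) for $\ell\le\delta$.

If $\ell>\delta$, let $x'$ and $y'$ be the first and last points of $D_k$ in $[x,y]$. Then $|Z^1_{x',y'}|=|w(t,y')-w(t,x')|\le M\ell^\gamma$, and (\ref{short}) applies to $[x,x']$ and $[y',y]$. By Chen's identity,
\begin{align*}
Z^1_{x,y}-Z^1_{x',y'}&=Z^1_{x,x'}+Z^1_{y',y},\\
Z^2_{x,y}-Z^2_{x',y'}&=Z^2_{x,x'}+Z^2_{y',y}+Z^1_{x,x'}\otimes Z^1_{y',y}\\
&\quad+Z^1_{x,x'}\otimes Z^1_{x',y'}+Z^1_{x',y'}\otimes Z^1_{y',y}.
\end{align*}
The two right-hand sides are bounded by $4M\delta^\gamma$ and $12M^2(\delta\ell)^\gamma$ respectively. On $[x',y']$ we compare $A$ and $B$ by (\ref{area}) and (\ref{allt}). This proves (\ref{claim}).

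Finally, $(\delta\wedge\ell)^\gamma\le\delta^{\gamma-\alpha}\ell^\alpha$ and $\ell^\gamma\le\ell^\alpha$, and $A,B$ have the same starting point. So (\ref{claim}) gives the stated bound. That bound is summable in $k$, the space $\cP$ is complete, and each $F_k$ is continuous. The last assertion follows.
\end{proof}

\begin{lem}\label{tail}
For all $M\ge1$, we have $\PP(\psi\notin K_M)\le ce^{-\eta M^2}$.
\end{lem}

\begin{proof}
By (\ref{fern}), only the failure of (\ref{KM}) has to be considered. Fix $k,t,x,y$ as in (\ref{KM}), and write $S=S_k(\psi;t,x,y)$. The diagonal entries of $S$ vanish. For $i\ne j$,
\[
S^{ij}=\tfrac12X\cdot Y,\qquad X=(u_m^i,v_m^i)_{x<m\delta\le y},\qquad Y=(v_m^j,-u_m^j)_{x<m\delta\le y}.
\]
The vectors $X$ and $Y$ are independent and have dimension $n=2\ell/\delta$. Up to signs, the entries of each are increments over non-overlapping intervals of length $\delta/2$. By Lemma \ref{cov}(i), their covariance matrices are at most $(\delta/4){\rm Id}$. Lemma \ref{bil} therefore gives
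\[
\PP\bigl(|S^{ij}|>\tfrac r4\sqrt{\delta\ell}\bigr)\le3e^{-r}.
\]
If $|S|>M^2(\delta\ell)^\gamma$, then one of these events occurs with
\[
r=\frac4dM^2(\delta\ell)^{\gamma-1/2}\ge\frac4dM^2\,2^{(1/2-\gamma)k}\ge\frac2d\bigl(M^2+2^{(1/2-\gamma)k}\bigr).
\]
For each $k$ there are at most $(T+1)2^{8k}$ triples $(t,x,y)$. Hence (\ref{KM}) fails with probability at most
\[
3d^2(T+1)\,e^{-2M^2/d}\sum_{k\ge0}2^{8k}\exp\Bigl(-\frac2d\,2^{(1/2-\gamma)k}\Bigr).
\]
The series converges because $\gamma<1/2$.
\end{proof}

Almost surely $\psi$ lies in some $K_M$, so Lemma \ref{det} gives the following.

\begin{cor}\label{exist}
Almost surely, $F_k(\psi)$ converges in $\cP$ to $\Psi:=F(\psi)$.
\end{cor}

For fixed $t$, the natural lift of $\psi(t,\cdot)$ is the limit of the lifts of its piecewise linear approximations. Thus $\Psi$ is a continuous modification of the natural lift. Such a modification is unique up to a null set, so $\Psi$ is the process considered in \cite{hw,ina}.

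\section{Large deviation principle}\label{s5}

Recall that $\cH$ consists of the $h\in\cW$ for which
\[
\|h\|_\cH:=\sup\{\phi(h)\mid\phi\in\cW^*,\ \E[\phi(\psi)^2]\le1\}
\]
is finite. Put $J(w)=\|w\|_\cH^2/2\in[0,\infty]$. Schilder's theorem for Gaussian measures (\cite[Section 3.4]{ds}, \cite[Section 4.9]{bo}) states that the laws $\mu_\ve$ of $\ve\psi$ satisfy a large deviation principle on $\cW$ with good rate function $J$. That is, the sets $\{J\le R\}$ are compact, and for open $O$ and closed $C$,
\[
\liminf_{\ve\searrow0}\ve^2\log\mu_\ve(O)\ge-\inf_OJ,\qquad
\limsup_{\ve\searrow0}\ve^2\log\mu_\ve(C)\le-\inf_CJ .
\]

We first identify the limit of the dyadic lifts on $\cH$.

\begin{lem}\label{cm}
Let $h\in\cH$ and $t\in[0,T]$. Then $h(t,\cdot)$ is absolutely continuous, and $F_k(h)_t$ converges to $\cL(h)_t:=\cL(h(t,\cdot))$ pointwise in $(x,y)$.
\end{lem}

\begin{proof}
Fix $i$. Let $g_k=\partial_xh^i(k)(t,\cdot)$, and let $c_m$ be its value on the $m$th cell of $D_k$. Consider the functional
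\[
\phi(w)=\sum_mc_m\bigl\{w^i(t,m2^{-k})-w^i(t,(m-1)2^{-k})\bigr\}.
\]
By the definition of $\|h\|_\cH$ and Lemma \ref{cov}(i),
\[
\|g_k\|_{L^2}^2=\phi(h)\le\|h\|_\cH\,\E[\phi(\psi)^2]^{1/2}\le\|h\|_\cH\|g_k\|_{L^2}.
\]
So $(g_k)$ is an $L^2$-bounded martingale for the dyadic filtration of $[0,1]$, and it converges in $L^2$. Since $h(k)\to h$ uniformly, $h^i(t,\cdot)$ is a primitive of the limit. We may now pass to the limit in (\ref{lift}).
\end{proof}

Next comes the contraction principle that we need (cf.\ \cite[Lemma C.1]{ap}). We include its short proof.

\begin{lem}\label{contr}
Let $(\mu_\ve)$ satisfy a large deviation principle on a metric space with good rate function $J$, and let $F$ be a Borel map into another metric space. Suppose that for every $R>0$ there is a closed set $K$ such that $F|_K$ is continuous and
\[
\limsup_{\ve\searrow0}\ve^2\log\mu_\ve(K^c)<-R .
\]
Then every such $K$ contains $\{J\le R\}$. Moreover, $(\mu_\ve\circ F^{-1})$ satisfies a large deviation principle with good rate function $I(A)=\inf\{J(w)\mid F(w)=A\}$.
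\end{lem}

\begin{proof}
The lower bound for the open set $K^c$ gives $\inf_{K^c}J>R$, which is the first assertion. Hence $F(\{J\le R\})$ is compact for every $R$, and so is $\{I\le r\}=\bigcap_{R>r}F(\{J\le R\})$.

If $C$ is closed, then $K\cap F^{-1}(C)$ is closed. Since $F^{-1}(C)$ is covered by this set and $K^c$,
\[
\limsup_{\ve\searrow0}\ve^2\log\mu_\ve(F^{-1}(C))\le\max\{-\inf_CI,\,-R\}.
\]
If $O$ is open, then $K^c\cup F^{-1}(O)$ is open. Therefore
\begin{align*}
-\inf_OI&\le\liminf_{\ve\searrow0}\ve^2\log\mu_\ve\bigl(K^c\cup F^{-1}(O)\bigr)\\
&\le\max\Bigl\{\liminf_{\ve\searrow0}\ve^2\log\mu_\ve(F^{-1}(O)),\,-R\Bigr\}.
\end{align*}
Let $R\to\infty$ in both estimates.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\alpha\in(1/3,1/2)$. Then $\cL(\cH)\subset\cP_\infty\GO$. As $\ve\searrow0$, the laws $\nu_\ve$ of $\ve\Psi$ satisfy a large deviation principle on $\cP_\infty\GO$ with the good rate function
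\[
I(A)=\begin{cases}\|h\|_\cH^2/2&\text{if }A=\cL(h)\text{ with }h\in\cH,\\
\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
Since $\ve\Psi=F(\ve\psi)$, we have $\nu_\ve=\mu_\ve\circ F^{-1}$. By Lemma \ref{det}, $F$ is continuous on the closed set $K_M$. By Lemma \ref{tail},
\[
\mu_\ve(K_M^c)=\PP(\psi\notin K_{M/\ve})\le ce^{-\eta M^2/\ve^2}\qquad(0<\ve\le1\le M).
\]
So Lemma \ref{contr} applies, with $K=K_M$ for any $M\ge1$ such that $\eta M^2>R$. It gives the large deviation principle with good rate function $\inf\{J(w)\mid F(w)=A\}$.

It also shows that each $h\in\cH$ lies in some $K_M$. Thus $F_k(h)\to F(h)$ in $\cP$, and Lemma \ref{cm} gives $\cL(h)=F(h)\in\cP$. Finally, $h$ is recovered from the starting point and the first level of $\cL(h)$. Hence $\cL$ is injective on $\cH$, and the infimum equals $I(A)$.
\end{proof}

By the usual contraction principle, every continuous image of $\ve\Psi$ satisfies a large deviation principle as well. This is how estimates of Freidlin--Wentzell type for rough Burgers equations with additive noise are deduced in \cite{ina}.

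\begin{remark}\rm
Equation (\ref{spde}) entered only through Lemma \ref{cov}. The proof therefore covers every centered Gaussian field with independent components that satisfies the two bounds of that lemma, up to constant factors. Examples are the heat equation with Dirichlet or Neumann boundary conditions and zero initial data, and the stationary solution of $\partial_t\psi=(\triangle-1)\psi+\xi$ on $S^1$. In each case the bounds follow from the same eigenfunction computation.
\end{remark}

\end{document}
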